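\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conv}[theorem]{Convention}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Cl}{{\cal L}}
\newcommand{\Lw}{{\cal L}_{\omega_1\omega}}
\newcommand{\cf}{\mathop{\rm cf}}
\newcommand{\Refl}{{\rm Refl}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Categoricity over $P$, for first order $T$ or for $\varphi\in\Lw$, can stop at any regular cardinal above $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

By Morley's theorem \cite{Morley}, one uncountable cardinal decides whether a countable first order theory is categorical in all uncountable cardinals. Shelah \cite{Sh74} removed the restriction on the language: one cardinal above $|T|$ decides all cardinals above $|T|$.

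For $\Lw$ more has to be inspected. In \cite{Sh83}, Shelah proved that categoricity in all the $\aleph_n$ suffices, provided that $2^{\aleph_n}<2^{\aleph_{n+1}}$ for every $n$. He also conjectured that any one cardinal $\geq\beth_{\omega_1}$ decides all cardinals $\geq\beth_{\omega_1}$. The recent preprint \cite{OAI} shows that a threshold of this kind exists for all abstract elementary classes.

The same problem arises over a predicate. Let $P$ be a unary predicate in a relational language, and write $P(M)$ for the substructure of $M$ that it defines.

\begin{defn}
A theory or sentence is relatively $\lambda$-categorical if any two of its models with the same $P$-part, of cardinality $\lambda$, are isomorphic by a map fixing that part pointwise. It is relatively categorical if this holds for all $\lambda$.
\end{defn}

The notion goes back to Gaifman \cite{Gaifman}. Its classification theory was begun in \cite{PS} and \cite{Sh86} and continued in \cite{SU}; see \cite{Pillay} for a survey. Hart and Shelah \cite{HS} asked whether relative categoricity in one $\lambda>|T|$ implies relative categoricity. They showed that no $\aleph_k$ is large enough, either for this problem or for ordinary categoricity in $\Lw$. Their example was sharpened in \cite{BK} and moved to stronger logics in \cite{SV}. In each of these papers, categoricity is proved for finitely many successive cardinals and fails after finitely many exponentials.

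This leaves open the possibility that the question of \cite{HS} has a positive answer once $\lambda$ reaches $|T|^{+\omega}$, or the Hanf number $\beth_{(2^{|T|})^+}$, or some other familiar bound. We show that no such bound can be proved.

Call an indexed family of countably infinite sets {\em free} if its members can be made pairwise disjoint by deleting a finite set from each. Let $\Refl(\lambda)$ be the statement:
\begin{quote}
a family of at most $\lambda$ countably infinite sets is free provided that all its subfamilies of size at most $\aleph_1$ are free.
\end{quote}
We construct one first order theory $T$, of size $2^{\aleph_0}$, and one sentence $\varphi\in\Lw$, each of which is relatively $\lambda$-categorical if and only if $\Refl(\lambda)$ holds. When $\Refl(\lambda)$ fails, they have $2^\lambda$ models over a single $P$-part of size $\lambda$ (theorem \ref{equiv}). From a supercompact cardinal we then obtain a model of GCH with the following property. For {\em every} regular $\mu\geq\aleph_2$, some forcing which preserves cofinalities and GCH makes $T$ and $\varphi$ relatively $\lambda$-categorical exactly when $\lambda<\mu$ (theorem \ref{main}).

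Two further examples need no large cardinals. Under CH, relative categoricity can hold up to and including $\aleph_\omega$ and fail from $\aleph_{\omega+1}$ on (theorem \ref{ch}). So the theorem of \cite{Sh83} is false over a predicate, even under GCH. In ZFC, for any countable $\alpha>0$, a first order theory can fail to be relatively categorical throughout $[\aleph_1,\beth_\alpha]$ and be relatively categorical in every larger cardinal (theorem \ref{late}).

Our first order theories are uncountable, of size $\aleph_1$ under CH. The method gives nothing for countable first order theories. Nor do we decide whether relative categoricity is always eventually true or eventually false. What we show is that it can settle arbitrarily late.

The use of groups without a named zero, tied together by one predicate for each natural number, is taken from \cite{HS}. The partitions we use are modelled on Kuratowski's characterization of the alephs \cite{Kur}. Naming all subsets of $\omega$ to control nonstandard models is an old device; see \cite{Rabin}. The consistency of $\Refl(\lambda)$ is essentially due to Shelah \cite{Sh77}, and statements of this kind are now studied as forms of Fodor-type reflection \cite{FJSSU,FSSU}. The closest model theoretic precedent is \cite{BS}, where almost free groups are used to produce failures of tameness. The new points here are an exact translation between partitions and relative categoricity, and a way of cancelling the counterexamples to reflection which always exist at $\aleph_1$.

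We write $Z_2$ for the group with two elements. Sets are identified with their characteristic functions, so that their sum is their symmetric difference, and $[\psi]\in Z_2$ is the truth value of $\psi$. We use finitely many non-empty sorts, as well as function and constant symbols. These are to be read as disjoint unary predicates and as graphs, so all languages are relational. To say that one sort is a product of others means that the projections are in the language. The cardinal $\lambda$ is always infinite.

\section{The Examples}

Here is the idea. The $P$-part of a model describes a set of cells, each lying on three lines. Above every line, outside $P$, sits a copy of a group of subsets with no distinguished zero. For every cell, a predicate assigns an element of $Z_2$ to each choice of points above the three lines through that cell. Moving the point above a line changes these values at finitely many cells of the line, and we may choose which. Two models will therefore be isomorphic over $P$ if every cell can be handed to one of its lines so that no line receives infinitely many cells.

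First order logic cannot say ``finitely many'', so there will be $P$-parts with nonstandard integers. We arrange that over such a $P$-part a single line can correct all its cells at once. Only the standard $P$-parts then matter. We choose the lines so that, for these, the task is a reflection problem.

\begin{defn}\rm
A {\em line system} is a set $U$ with two functions $p_1,p_2$ on $U\times\omega$ such that $p_2(u,-)$ is one-to-one for each $u$. The elements of $U\times\omega$ are its {\em cells}. The $0$-{\em lines} are the sets $\{u\}\times\omega$, and for $i=1,2$ the $i$-{\em lines} are the fibres of $p_i$.

The system {\em splits} if $U\times\omega=K_0\cup K_1\cup K_2$, where $K_i$ meets each $i$-line in a finite set. The $K_i$ may then be taken disjoint. Any subset of $U$ determines a subsystem.
\end{defn}

\begin{defn}\rm
A {\em base theory} is a countable first order theory $S$ whose language includes sorts $N,U,L$, a linear order on $N$, constants $c_n\in N$ for $n<\omega$, and functions $p_1,p_2:U\times N\to L$. It must say that $c_0$ is least, that $c_{n+1}$ is the successor of $c_n$, and that each $p_2(u,-)$ is one-to-one.

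We identify $c_n$ with $n$. A model of $S$ is {\em standard} if $N=\omega$. A standard model {\em splits} if its line system does.

The base theory $S^+$ is obtained by adding a sort $J$ and using $U\times J$, $L\times J$ and the maps $((u,j),n)\mapsto(p_i(u,n),j)$ in place of $U$, $L$ and $p_i$.
\end{defn}

The line system of a standard model of $S^+$ is a disjoint union of copies of the system of the underlying model of $S$. So one splits just when the other does.

Fix a base theory $S$.

\begin{defn}\label{pstr}\rm
A $P$-{\em structure} consists of disjoint sets $B,H,G$ with the following data.
\begin{enumerate}
\item $B$ is a model of $S$, and there is a specified injection of $H\cup G$ into $B$.
\item Extensional membership relations make $H$ a family of subsets of $N$ and $G$ a family of subsets of $U\times N$. Each family contains all singletons and is closed under sums.
\item\label{R1} For every $a\sub\omega$ there is a predicate $R_a\sub N$, and $R_a(c_n)$ holds iff $n\in a$.
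\item\label{R2} For every $a\sub\omega$ and $m\in N$, the set $\{i<m:R_a(i)\}$ belongs to $H$.
\end{enumerate}
The language $\Cl$ has symbols for all of this, together with $P$, binary predicates $F_0,F_1,F_2$, a partial operation $+$, and ternary predicates $Q_n$ for $n<\omega$. We write $F_i(x)$ for $\{y:F_i(x,y)\}$.
\end{defn}

\begin{defn}\rm
Given a $P$-structure and a function $t:U\times\omega\to Z_2$, the $\Cl$-structure $M_t$ is defined as follows.
\begin{enumerate}
\item Its $P$-part is the given $P$-structure.
\item The rest of its universe is the disjoint union of the sets $F_0(u)=\{u\}\times H$ for $u\in U$ and $F_i(l)=\{(i,l)\}\times G$ for $i=1,2$ and $l\in L$.
\item The operation $+$ is the action of $H$ on $F_0(u)$, and of $G$ on $F_i(l)$, by addition in the last coordinate.
\item $Q_n$ holds of $((u,h),(1,l_1,g_1),(2,l_2,g_2))$ iff $l_i=p_i(u,n)$ for $i=1,2$ and
\[t(u,n)+h(n)+g_1(u,n)+g_2(u,n)=1.\]
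It holds of no other triples.
\end{enumerate}
\end{defn}

Every $M_t$ satisfies the following first order axioms.
\begin{enumerate}
\item The $P$-part is a $P$-structure, and every symbol applies only to arguments of the sorts indicated above.
\item The sets $F_0(u)$, $F_1(l)$ and $F_2(l)$ are non-empty and partition the complement of $P$.
\item $H$ acts simply transitively on each $F_0(u)$, and $G$ on each $F_1(l)$ and $F_2(l)$.
\item If $Q_n(y_0,y_1,y_2)$ then, for some $u$, $y_0\in F_0(u)$ and $y_i\in F_i(p_i(u,n))$ for $i=1,2$.
\item\label{axQ} If $y_0\in F_0(u)$ and $y_i\in F_i(p_i(u,n))$ for $i=1,2$, then for all $h\in H$ and $g_1,g_2\in G$,
\begin{multline*}
[Q_n(y_0+h,y_1+g_1,y_2+g_2)]\\
=[Q_n(y_0,y_1,y_2)]+h(n)+g_1(u,n)+g_2(u,n).
\end{multline*}
\end{enumerate}

\begin{conv}
$T_S$ is the theory given by these axioms. The $\Lw$ sentence $\varphi_S$ is obtained by dropping the predicates $R_a$, with clauses \ref{R1} and \ref{R2} of definition \ref{pstr}, and adding that every element of $N$ is some $c_n$.
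\end{conv}

{\bf Remarks:}
\begin{enumerate}
\item $|T_S|=2^{\aleph_0}$, and every $P$-structure is the $P$-part of a model of $T_S$.
\item If $B$ is standard then clause \ref{R1} determines the $R_a$, and clause \ref{R2} is automatic. So we may identify the models of $\varphi_S$ with the models of $T_S$ in which $B$ is standard.
\end{enumerate}

Our main base theory describes a linearly ordered family of countable sets whose bounded subfamilies are free. The auxiliary sort $I$ is what cancels the counterexamples of size $\aleph_1$.

\begin{defn}\label{S1}\rm
$S_1$ has additional sorts $W,D,I$ and says the following.
\begin{enumerate}
\item $W$ is linearly ordered, and $\eta:W\times N\to D$ is one-to-one in its second variable.
\item\label{wit} $f:W\times W\to N$. If $w,w'\leq x$ are distinct, $n\geq f(x,w)$ and $n'\geq f(x,w')$, then $\eta(w,n)\neq\eta(w',n')$.
\item\label{Ilike} $I$ is linearly ordered, $e:I\times I\to N$, and $e(b,-)$ is one-to-one on $\{a:a\leq b\}$.
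\item\label{lines} $U=W\times I$, $L$ is the disjoint union of $D\times I$ and $W\times N$, and
\[p_1(w,a,n)=(\eta(w,n),a),\qquad p_2(w,a,n)=(w,n).\]
\end{enumerate}
In a standard model we put $A_w=\{\eta(w,n):n<\omega\}$.
\end{defn}

In a standard model, clause \ref{Ilike} makes every bounded subset of $I$ countable. Hence every uncountable subset of $I$ is cofinal, and $|I|\leq\aleph_1$.

\begin{conv}
$T$ is $T_{S_1^+}$ and $\varphi$ is $\varphi_{S_1^+}$.
\end{conv}

The second base theory uses Todorcevic's walks \cite{Tod}. For $0<x<\omega_{\omega+1}$, fix a closed cofinal $C_x\sub x$ of order type $\cf(x)$; in particular $C_{x+1}=\{x\}$. For $\xi\leq x$, the walk from $x$ to $\xi$ starts at $\tr(x,\xi,0)=x$. If $\tr(x,\xi,n)=z>\xi$, then $\tr(x,\xi,n+1)=\min(C_z\sm\xi)$. The walk reaches $\xi$ after finitely many steps, and we let it stay there. For $\xi>x$ put $\tr(x,\xi,n)=x$. Let $o(z,\xi)$ be the order type of $C_z\cap\xi$, where $C_0=\emptyset$.

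\begin{defn}\label{S2}\rm
$S_2$ is the complete theory of the structure $B_2$ consisting of the following.
\begin{enumerate}
\item $N=\omega$ and $W=\omega_{\omega+1}$, with their orders, the relation $\xi\in C_z$, and the functions $\tr$, $o$ and $m\mapsto\omega_m$.
\item $I=\omega_1$, with its order and a function $e$ as in definition \ref{S1}.
\item $E=\{w\in W:\cf(w)=\omega_1\}$, and $s:E\times I\to W$ such that $s(w,-)$ is strictly increasing and cofinal in $w$.
\item The set $D$ of finite sequences from $\omega_\omega$, and $\eta(w,n)=b_w{\restriction}n$. Here the $b_w$, for $w\in E$, are distinct $\omega$-sequences from $\omega_\omega$. They exist because $\aleph_\omega^{\aleph_0}>\aleph_\omega$.
\item $U=E\times I$, with
\[p_1(w,a,n)=(\eta(w,n),a,s(w,a)),\qquad p_2(w,a,n)=(w,n),\]
and $L$ the disjoint union of $D\times I\times W$ and $E\times N$.
\end{enumerate}
\end{defn}

In a standard model of $S_2$, the sets $A_w=\{\eta(w,n):n<\omega\}$ for $w\in E$ have pairwise finite intersections. The comments on $I$ above apply here too.

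\section{Categoricity below the Stopping Point}

We first reduce isomorphism over $P$ to splitting. Then we show that the small standard models of $S_1$ and $S_2$ split.

\begin{defn}
Fix a $P$-structure and $t:U\times\omega\to Z_2$. A solution for $t$ is a choice of $h_u\in H$ for $u\in U$, and of $g_{i,l}\in G$ for $i=1,2$ and $l\in L$, such that for all $u\in U$ and $n<\omega$,
\[t(u,n)=h_u(n)+g_{1,p_1(u,n)}(u,n)+g_{2,p_2(u,n)}(u,n).\]
\end{defn}

\begin{lemma}\label{iso}
Every model of $T_S$ is isomorphic over its $P$-part to some $M_t$. Over a given $P$-structure, $M_t\cong M_{t'}$ iff $t+t'$ has a solution.
\end{lemma}

\proof Given a model, pick $y_u\in F_0(u)$ and $y_{i,l}\in F_i(l)$, and put
\[t(u,n)=[Q_n(y_u,\,y_{1,p_1(u,n)},\,y_{2,p_2(u,n)})].\]
By the axioms, $(u,h)\mapsto y_u+h$ and $(i,l,g)\mapsto y_{i,l}+g$ define an isomorphism from $M_t$ onto the model.

Consider a bijection $M_t\to M_{t'}$ which fixes $P$. It preserves $F_0,F_1,F_2$ and $+$ exactly when it translates each $F_0(u)$ by some $h_u$ and each $F_i(l)$ by some $g_{i,l}$. By axiom \ref{axQ}, it also preserves the $Q_n$ exactly when these elements form a solution for $t+t'$. \qed

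\begin{lemma}\label{solve}
If $B$ is nonstandard, or if $B$ is standard and splits, then every $t$ has a solution.
\end{lemma}

\proof Suppose $m\in N$ is nonstandard. For $u\in U$, let $a_u=\{n<\omega:t(u,n)=1\}$ and $h_u=\{i<m:R_{a_u}(i)\}$. Then $h_u\in H$, and $h_u(n)=t(u,n)$ for all $n<\omega$. Take every $g_{i,l}$ to be empty.

Now suppose $B$ is standard, with a disjoint splitting $K_0,K_1,K_2$. Put
\begin{align*}
h_u&=\{n:(u,n)\in K_0,\ t(u,n)=1\},\\
g_{i,l}&=\{(u,n)\in K_i:p_i(u,n)=l,\ t(u,n)=1\}.
\end{align*}
These sets are finite, so they lie in $H$ and $G$ respectively. They form a solution. \qed

\begin{lemma}\label{ctble}
A countable line system has a splitting with $K_1=\emptyset$.
\end{lemma}

\proof List $U$ as $u_0,u_1,\ldots$ and the range of $p_2$ as $l_0,l_1,\ldots$, without repetitions. If $p_2(u_j,n)=l_k$, put $(u_j,n)$ in $K_0$ when $k\leq j$ and in $K_2$ otherwise. This is a splitting because each $p_2(u_j,-)$ is one-to-one. \qed

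In the next two lemmas, $\langle A_w:w\in W\rangle$ is any family of countably infinite subsets of a set $D$ disjoint from $W$, and $\eta(w,-)$ enumerates $A_w$ without repetitions. A subset of $W$ is called free if the corresponding subfamily is. A countable family with pairwise finite intersections is always free. Call $Y\sub W\cup D$ {\em full} if $w\in Y$ whenever $A_w\cap Y$ is infinite.

\begin{lemma}\label{full}
Let $\theta$ be infinite, and suppose all subsets of $W$ of size at most $\theta$ are free. Suppose there are at most $\theta$ finitary functions on $W\cup D$ such that every set closed under them is full. Then $W$ is free.
\end{lemma}

\proof Add the functions $w\mapsto\eta(w,n)$. We show by induction on $|Y|$ that $W\cap Y$ is free for every closed $Y$.

We may assume $|Y|>\theta$. Write $Y$ as the union of a continuous increasing chain of smaller sets $Y_\alpha$, where $Y_0=\emptyset$ and the others are closed. For each $\alpha$, choose disjoint cofinite subsets of the $A_w$ with $w\in Y_{\alpha+1}\sm Y_\alpha$. These sets lie in $Y_{\alpha+1}$. As $Y_\alpha$ is full, we may shrink each by a finite set so that it misses $Y_\alpha$. The sets obtained for different $\alpha$ are then disjoint as well. \qed

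\begin{lemma}\label{chain}
Suppose $|I|\leq\aleph_1$ and $W$ is the union of a non-decreasing chain $\langle W_\xi:\xi<\omega_1\rangle$ of free sets. Then the line system on $W\times I$ given by clause \ref{lines} of definition \ref{S1} splits.
\end{lemma}

\proof Identify $I$ with a subset of $\omega_1$. Choose $f_\xi:W_\xi\to\omega$ so that the sets $\{\eta(w,n):n\geq f_\xi(w)\}$, for $w\in W_\xi$, are disjoint.

If $w\in W_a$, put $(w,a,n)$ in $K_1$ when $n\geq f_a(w)$ and in $K_0$ otherwise. So far each $1$-line contains at most one cell of $K_1$, and each $0$-line finitely many cells of $K_0$.

For fixed $w$, the remaining pairs $(w,a)$ form a countable subsystem. Divide its cells between $K_0$ and $K_2$ by lemma \ref{ctble}. Every $0$-line and every $2$-line involves only one $w$, so the result is a splitting. \qed

\begin{theorem}\label{pos1}
If $\Refl(\lambda)$ holds, then every standard model of $S_1$ of cardinality at most $\lambda$ splits.
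\end{theorem}

\proof We verify the hypothesis of lemma \ref{chain}. By clause \ref{wit} of definition \ref{S1}, every bounded subset of $W$ is free. This is enough if $W$ has a last element or has cofinality $\omega_1$.

If the cofinality of $W$ exceeds $\omega_1$, then all subsets of size at most $\aleph_1$ are bounded. So $W$ is free by $\Refl(\lambda)$.

Finally, suppose $\{x_j:j<\omega\}$ is cofinal in $W$. For $v\in D$, there is at most one $w\leq x_j$ such that $v=\eta(w,n)$ for some $n\geq f(x_j,w)$. Call it $d_j(v)$ if it exists. Any set closed under all the $d_j$ is full. The $A_w$ have pairwise finite intersections, so countable subsets of $W$ are free. By lemma \ref{full}, $W$ is free. \qed

We turn to $S_2$. In a standard model, the order $W$ need not be a well-order, but it keeps one property of well-orders. Say that $w$ is a {\em limit point} of $Y\sub W$ if $\{y\in Y:y<w\}$ is non-empty and has supremum $w$.

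\begin{lemma}\label{limits}
In a standard model of $S_2$, an infinite set $Y\sub W$ has at most $|Y|$ limit points.
\end{lemma}

\proof We first work in $B_2$. Let $w\leq x$, with $w$ a limit ordinal. Let $z=\tr(x,w,n)$ be the first term of the walk from $x$ to $w$ such that $C_z\cap w$ is cofinal in $w$. There is one, since the walk ends at $w$. For the earlier terms $z'$, the sets $C_{z'}\cap w$ are bounded below $w$. Therefore $w\leq z\leq x$, and:
\begin{enumerate}
\item $\tr(x,\xi,n)=z$ for all sufficiently large $\xi<w$.
\item The function $o(z,-)$ is non-decreasing, and its values below $w$ are less than $o(z,w)$ and have supremum $o(z,w)$. In particular, $z$ and $o(z,w)$ determine $w$.
\item $o(z,w)\leq\omega_m$ for some $m\in N$. If $x<\omega_{m+1}$, then $o(z,w)\leq\omega_m$.
\end{enumerate}
The existence of such $n$ and $z$ is a first order statement, so it holds in the given standard model.

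Enlarging $Y$ without changing its cardinality, assume it is closed under $o$ and all the functions $\tr(-,-,n)$. Let $Y'$ be the set of its limit points, and let $Y'_m=\{w\in Y':w\leq\omega_m\}$. Suppose $w\in Y'$ and $w\leq x\in Y$. Then $z\in Y$ by 1, and $o(z,w)\in Y'$ by 2.

The set $Y'_0$ has at most one element. For all $w\in Y'_{m+1}$ with at most one exception, there is $x\in Y$ with $w\leq x<\omega_{m+1}$. By 2 and 3,
\[|Y'_{m+1}|\leq|Y|\cdot|Y'_m|+1.\]
So $|Y'_m|\leq|Y|$ for all $m<\omega$. Since $N=\omega$, the same argument gives $|Y'|\leq|Y|\cdot|\bigcup_mY'_m|+1\leq|Y|$. \qed

The induction in the next proof follows a familiar pattern for almost disjoint families; compare \cite{HJS}.

\begin{theorem}\label{pos2}
Under CH, every standard model of $S_2$ of cardinality at most $\aleph_\omega$ splits.
\end{theorem}

\proof We show that $E'\times I$ splits for every $E'\sub E$, by induction on $\theta=|E'|$.

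If $\theta\leq\aleph_1$, then $E'$ is the union of an $\omega_1$-chain of countable sets, and these are free. Lemma \ref{chain} applies, because our $0$-lines and $2$-lines are the same as there and our $1$-lines are contained in those used there.

Suppose $\aleph_2\leq\theta\leq\aleph_\omega$. Choose a continuous increasing chain $\langle Y_\delta:\delta<\cf\theta\rangle$ of subsets of $W\cup D$, each of size less than $\theta$, which starts with $\emptyset$, covers $E'$, and satisfies the following.
\begin{enumerate}
\item If $w\in E\cap Y_\delta$, then $A_w\sub Y_\delta$ and $s(w,a)\in Y_\delta$ for all $a\in I$.
\item $Y_{\delta+1}$ is full for the family $\langle A_w:w\in E\rangle$.
\item $Y_{\delta+1}$ contains all limit points of $Y_\delta\cap W$.
\end{enumerate}
Lemma \ref{limits} allows us to meet 3. By CH, a set of size $\aleph_m$ with $1\leq m<\omega$ has infinite intersection with at most $\aleph_m^{\aleph_0}=\aleph_m$ of the $A_w$. So we can close off under 1 and 2 in $\omega_1$ steps without increasing its size.

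Let $w\in E'\cap(Y_{\delta+1}\sm Y_\delta)$. Call the cell $(w,a,n)$ {\em old} if both $\eta(w,n)$ and $s(w,a)$ belong to $Y_\delta$. We place the old cells first.

Suppose $\delta$ is not a limit ordinal of cofinality $\omega$. Then $Y_\delta$ is full, so $A_w\cap Y_\delta$ is finite. Each $0$-line of $w$ then has finitely many old cells, and we put them in $K_0$.

Suppose $\cf\delta=\omega$. Then only countably many $s(w,a)$ lie in $Y_\delta$. Otherwise, for some $\gamma<\delta$, the set $\{a:s(w,a)\in Y_\gamma\}$ would be uncountable, hence cofinal in $I$. This would make $w$ a limit point of $Y_\gamma\cap W$, and 3 would give $w\in Y_\delta$. So the old cells of $w$ lie in a countable subsystem, and lemma \ref{ctble} divides them between $K_0$ and $K_2$.

For each $\delta$, the induction hypothesis gives a splitting of $(E'\cap Y_{\delta+1})\times I$. Use it to place the remaining cells of the $w$ in $E'\cap(Y_{\delta+1}\sm Y_\delta)$. For $i=0,2$, an $i$-line involves a single $w$, so it meets $K_i$ in a finite set. Consider the $1$-line with label $(v,a,x)$. By 1, a cell on it which is not old comes from a stage $\delta$ such that $\{v,x\}$ is contained in $Y_{\delta+1}$ but not in $Y_\delta$. There is at most one such $\delta$, so this line meets $K_1$ in a finite set. \qed

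\section{The Failure of Categoricity}

We now show that splitting is also necessary, and locate the cardinals where it fails.

\begin{lemma}\label{many}
Let $B$ be a standard model of $S$ of cardinality $\lambda$. Suppose $U_j$, for $j\in J$, are disjoint subsets of $U$, none of which splits. Then $T_S$ and $\varphi_S$ have $2^{|J|}$ models with a common $P$-part of cardinality $\lambda$, no two of them isomorphic over it.
\end{lemma}

\proof Let $H$ and $G$ consist of exactly the finite subsets of $N$ and of $U\times N$. With any injection of $H\cup G$ into $B$, this gives a $P$-structure of cardinality $\lambda$. For $X\sub J$, let $t_X$ be the characteristic function of $\bigcup_{j\in X}U_j\times\omega$.

Suppose $j$ belongs to exactly one of $X$ and $X'$, and $t_X+t_{X'}$ has a solution. Put
\[K_0=\{(u,n):n\in h_u\},\qquad K_i=\{(u,n):(u,n)\in g_{i,p_i(u,n)}\}\quad(i=1,2).\]
Each $K_i$ is finite on each $i$-line. Since $t_X+t_{X'}$ equals $1$ on $U_j\times\omega$, the $K_i$ cover that set. So $U_j$ splits, a contradiction. Now apply lemma \ref{iso}. \qed

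\begin{theorem}\label{translate}
Let $S$ be a base theory.
\begin{enumerate}
\item $T_S$ is relatively $\lambda$-categorical iff every standard model of $S$ of cardinality $\lambda$ splits. The same holds for $\varphi_S$.
\item $T_{S^+}$ and $\varphi_{S^+}$ are relatively $\lambda$-categorical if every standard model of $S$ of cardinality at most $\lambda$ splits. Otherwise each has $2^\lambda$ models, pairwise non-isomorphic over a common $P$-part of cardinality $\lambda$.
\end{enumerate}
\end{theorem}

\proof A $P$-structure has the same cardinality as its $B$. So 1 follows from lemmas \ref{iso}, \ref{solve} and \ref{many}, and it implies the first assertion of 2. For the second, take a standard model of $S$ of cardinality at most $\lambda$ which does not split. Add a sort $J$ of size $\lambda$, and apply lemma \ref{many} to the sets $U\times\{j\}$. \qed

We will use the following observation twice. Suppose a standard model of $S_1$ or $S_2$ splits and its sort $I$ is uncountable. For fixed $w$, the cells $(w,a,n)$ lie on countably many $2$-lines, so only countably many of them are in $K_2$. Hence:
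\begin{itemize}
\item[$(*)$] for every $w$ there is $a$ such that $(w,a,n)\in K_1$ for all but finitely many $n$.
\end{itemize}

\begin{theorem}\label{equiv}
Each of $T$ and $\varphi$ is relatively $\lambda$-categorical iff $\Refl(\lambda)$ holds. If $\Refl(\lambda)$ fails, each has $2^\lambda$ models, pairwise non-isomorphic over a common $P$-part of cardinality $\lambda$.
\end{theorem}

\proof By theorems \ref{pos1} and \ref{translate}, it suffices to assume that $\Refl(\lambda)$ fails and find a standard model of $S_1$, of cardinality at most $\lambda$, which does not split.

Take a counterexample $\langle A_w:w\in W\rangle$ of least cardinality $\nu$, so that $\aleph_2\leq\nu\leq\lambda$. Order $W$ in type $\nu$. By minimality every bounded subfamily is free, so we can define $f$. With $D=\bigcup_wA_w$ and $I=\omega_1$, we get a standard model of $S_1$ of cardinality $\nu$.

Suppose it splits. For $v\in D$ and $a\in I$, only finitely many $w$ have a cell $(w,a,n)\in K_1$ with $\eta(w,n)=v$. Choose functions $d_{a,j}$, for $j<\omega$, so that all these $w$ occur among the $d_{a,j}(v)$. By $(*)$, every set closed under these $\aleph_1$ functions is full. Lemma \ref{full}, with $\theta=\aleph_1$, shows that $W$ is free, a contradiction. \qed

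It remains to control $\Refl(\lambda)$. The next two lemmas are known in substance (see \cite{Sh77,FSSU}), and we give proofs in the form we need. The general facts about stationary sets and forcing that they use can be found in \cite{Cum,Jech}.

\begin{lemma}\label{levy}
If $\kappa$ is supercompact and ${\bf G}$ is generic for ${\rm Coll}(\omega_1,{<}\kappa)$, then $\Refl(\lambda)$ holds in ${\bf V}[{\bf G}]$ for all $\lambda$.
\end{lemma}

\proof In ${\bf V}[{\bf G}]$, let $\langle A_w:w\in W\rangle$ be a family whose subfamilies of size at most $\aleph_1$ are free. We may assume that $W\cup D$ is a cardinal $\lambda\geq\kappa$.

Take a $\lambda$-supercompactness embedding $j:{\bf V}\to{\bf M}$ with $j(\kappa)>\lambda$. Let ${\bf G}'$ be generic over ${\bf V}[{\bf G}]$ for the countably closed forcing ${\rm Coll}(\omega_1,[\kappa,j(\kappa)))$. Then $j$ lifts to an embedding of ${\bf V}[{\bf G}]$ into ${\bf M}[{\bf G}][{\bf G}']$. The set $j[W]=j(W)\cap j[\lambda]$ belongs to ${\bf M}[{\bf G}][{\bf G}']$ and has size at most $\aleph_1$ there. By elementarity it is free. Since $j(A_w)=j[A_w]$, the original family is free in ${\bf V}[{\bf G}][{\bf G}']$.

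In that model, fix disjoint cofinite sets $A'_w\sub A_w$. A set closed under the map which sends the points of $A'_w$ to $w$ is full. So the countable sets which are not full form a nonstationary set there. Countably closed forcing preserves stationary subsets of $[\lambda]^{\aleph_0}$, so the same is true in ${\bf V}[{\bf G}]$.

Hence in ${\bf V}[{\bf G}]$ there are countably many finitary functions such that every countable set closed under them is full. Any closed set $Y$ is then full, because $A_w\cap Y$ is contained in a countable closed subset of $Y$. By lemma \ref{full}, the family is free. \qed

\begin{lemma}\label{nonrefl}
Let $\mu\geq\aleph_2$ be regular. Suppose $X\sub\mu$ is a stationary set of ordinals of cofinality $\omega$, and $X\cap\beta$ is nonstationary in every $\beta<\mu$ of uncountable cofinality. Then $\Refl(\mu)$ fails.
\end{lemma}

\proof For $w\in X$, let $A_w$ be a cofinal subset of $w$ of order type $\omega$. By Fodor's lemma this family is not free.

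We show by induction on $\beta<\mu$ that, for all $\alpha<\beta$, the $A_w$ with $w\in X\cap(\alpha,\beta]$ have disjoint tails lying above $\alpha$. Successor steps are trivial. For limit $\beta$, take a continuous increasing sequence, cofinal in $\beta$, which starts at $\alpha$ and otherwise avoids $X$. Apply the induction hypothesis to each interval between consecutive terms. If $\beta\in X$, add the part of $A_\beta$ above $\alpha$, and remove from each of the other tails its finite intersection with $A_\beta$. Thus every subfamily of size less than $\mu$ is free. \qed

\begin{theorem}\label{main}
Assume GCH, let $\kappa$ be supercompact, and let ${\bf G}$ be generic for ${\rm Coll}(\omega_1,{<}\kappa)$.
\begin{enumerate}
\item In ${\bf V}[{\bf G}]$, GCH holds and $T$ and $\varphi$ are relatively categorical.
\item Let $\mu\geq\aleph_2$ be any regular cardinal of ${\bf V}[{\bf G}]$. Then ${\bf V}[{\bf G}]$ has a generic extension satisfying GCH, with the same cardinals and cofinalities and no new sequences of ordinals of length less than $\mu$, in which $T$ and $\varphi$ are relatively $\lambda$-categorical exactly for $\lambda<\mu$. For every $\lambda\geq\mu$ they have there $2^\lambda$ models, pairwise non-isomorphic over a common $P$-part of cardinality $\lambda$.
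\end{enumerate}
\end{theorem}

\proof The collapse preserves GCH, so 1 follows from lemma \ref{levy} and theorem \ref{equiv}.

For 2, use the standard forcing which adds, by initial segments, a non-reflecting stationary subset of $\{\alpha<\mu:\cf\alpha=\omega\}$ (see \cite{Cum}). It adds no sequences of ordinals of length less than $\mu$, and it has cardinality $2^{<\mu}=\mu$. So it preserves cardinals, cofinalities and GCH. It adds no reals, so $T$ is the same theory in the extension.

Let $\lambda<\mu$. In the extension, a family of at most $\lambda$ countable sets is isomorphic to one in ${\bf V}[{\bf G}]$. The latter has the same subfamilies, and the same witnesses to their freeness, in both models. So $\Refl(\lambda)$ is preserved. By lemma \ref{nonrefl}, $\Refl(\lambda)$ fails for all $\lambda\geq\mu$. Apply theorem \ref{equiv}. \qed

{\bf Remark:} Some large cardinal is needed for this example. If $T$ is relatively $\aleph_2$-categorical, then lemma \ref{nonrefl} shows that $\square_{\omega_1}$ fails. By Jensen's theorem \cite{Jensen}, $\aleph_2$ is then Mahlo in the constructible universe. The next two theorems need no such assumption.

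\begin{theorem}\label{ch}
Assume CH. The theory $T_{S_2^+}$, which has size $\aleph_1$, and the sentence $\varphi_{S_2^+}$ are relatively $\lambda$-categorical exactly for $\lambda\leq\aleph_\omega$.
\end{theorem}

\proof By theorems \ref{pos2} and \ref{translate}, we need only show that $B_2$ does not split. Suppose it does. By $(*)$, choose a cell $(w,a_w,n_w)\in K_1$ for each $w\in E$. The set $E$ is stationary in $\omega_{\omega+1}$ and $s(w,a_w)<w$. There are only $\aleph_\omega$ possibilities for $(\eta(w,n_w),a_w)$. By Fodor's lemma, stationarily many of these cells lie on one $1$-line, a contradiction. \qed

\begin{theorem}\label{late}
For $0<\alpha<\omega_1$ there is a first order theory of size $2^{\aleph_0}$ which is relatively $\lambda$-categorical iff $\lambda=\aleph_0$ or $\lambda>\beth_\alpha$.
\end{theorem}

\proof We use the example of \cite{Morley2}. Let $U=V_{\omega+\alpha}$ with its membership relation, and let $N=\omega$. Fix a bijection between $\omega+\alpha$ and $N$. Use it to regard the rank function as a map from $U$ to $N$, and the order of $\omega+\alpha$ as a second order on $N$. Let $L$ be a copy of $N$, and put $p_1(u,n)=p_2(u,n)=n$. Let $S$ be the theory of this structure.

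In a standard model of $S$, membership is extensional and is ranked by ordinals below $\omega+\alpha$. Hence the model has size at most $\beth_\alpha$. Taking elementary submodels gives standard models of every infinite size up to $\beth_\alpha$. The countable ones split by lemma \ref{ctble}. In any splitting $K_1\cup K_2$ is countable, and it must meet every $0$-line. So the uncountable ones do not split. Apply theorem \ref{translate} to $T_S$. \qed

Relative categoricity is often defined only for complete theories. This restriction does not affect the conclusions about transfer.

\begin{lemma}\label{complete}
If $T_S$ is not relatively $\mu$-categorical, then neither is some completion of $T_S$.
\end{lemma}

\proof Take two models with the same $P$-part, of size $\mu$, which are not isomorphic over it. By lemmas \ref{iso} and \ref{solve}, their $B$ is standard. Pass to a generic extension in which they are countable. There $B$ splits by lemma \ref{ctble}, so the two models are isomorphic. Elementary equivalence is absolute, so they satisfy the same completion of $T_S$. \qed

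A completion of $T_S$ is relatively categorical in every cardinal where $T_S$ is, so we obtain the following.

\begin{cor}
\begin{enumerate}
\item Under CH, there is a complete first order theory $T'$ which is relatively $\lambda$-categorical for all $\lambda\leq|T'|^{+\omega}$ but is not relatively categorical.
\item Suppose ZFC with GCH and a supercompact cardinal is consistent. Let $\chi$ be $\beth_{\omega_1}$, or $\beth_{(2^{\aleph_1})^+}$, or the first fixed point of the beth function. Then it is consistent with GCH that a complete first order theory of size $\aleph_1$, and a sentence of $\Lw$, are relatively $\lambda$-categorical for every $\lambda\leq\chi$ but not for $\lambda=\chi^+$.
\end{enumerate}
\end{cor}

\proof Part 1 follows from theorem \ref{ch} and lemma \ref{complete}. For 2, compute $\chi$ in ${\bf V}[{\bf G}]$ and take $\mu=\chi^+$ in theorem \ref{main}. The second forcing preserves cardinals and GCH, so it does not change $\chi$. Now use lemma \ref{complete}. \qed

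\end{document}
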